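# Radiating gravitational collapse with anisotropic pressures: the sharp limit on the initial mass-radius ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a radiating star with anisotropic pressures, bulk viscosity and radial heat flow, which leaves a static configuration and collapses to a black hole with the usual separable time dependence. Earlier models fix a density profile and inspect the energy conditions graphically. They report initial mass-radius ratios up to $\gamma=0.390$ or, in one case, $7/16$. Here the initial configuration is arbitrary and the treatment is analytic. We prove that a model obeying the weak, dominant and strong energy conditions everywhere, up to the singularity, exists if and only if $0<\gamma<48/103\approx0.466$. If the conditions are required only until the horizon forms, the limit lies between $0.4716$ and $0.4719$. With non-negative pressures we construct models for all $\gamma\le6/13$ in the first case and all $\gamma\le0.47$ in the second. We also prove that the nonlocal equation of state of the earlier models forces $\gamma<7/16$, and that a non-increasing density forces $\gamma<4/9$.

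## I. Introduction

A compact star that can no longer support its weight collapses, and its expected end is a black hole [1]. How compact it can be before this happens depends on the matter it contains. For an isotropic fluid with non-increasing density, the ratio $\gamma=M_0/r_\Sigma$ of mass to radius stays below Buchdahl's value $4/9$ [2]. The equation of state at the relevant densities is unknown, and gravitational waves have revealed objects of uncertain nature, such as the $2.6M_\odot$ component of GW190814 [3]. Limits that rest only on the energy conditions are therefore useful.

Collapse is also dissipative. Santos [4] matched a heat-conducting interior to Vaidya's exterior [5]. De Oliveira, Santos and Kolassis [6] then showed how to set a static star in motion by multiplying its spatial metric by a function of time; see [7] for a review. This construction is still in use, for instance in recent studies of its phase plane [8] and of linear equations of state [9].

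Three works applied it to the anisotropic spheres of Hernández and Núñez [10], which obey a nonlocal equation of state, and asked for which $\gamma$ the energy conditions hold until the horizon forms. Veneroni and da Silva [11] reported $3/8\le\gamma\le7/16$ for the Gokhroo–Mehra profile. Pretel and da Silva [12] reached $\gamma\approx0.39$ with the Tolman IV profile. Mesquita and da Silva [13] obtained $0.170\le\gamma\le0.390$ for the Wyman profile and stressed how strongly the answer depends on the profile. The value $7/16$ is the largest we know of for this kind of collapse.

In this article we keep the same matter, time dependence and exterior, and determine the range of $\gamma$ over all regular initial configurations. Our upper limits use the method of Bondi [14], as developed for static bodies by Andréasson [15] and by Karageorgis and Stalker [16]. The combination $3n+b$ used below is, up to a factor, the square root of the function $w_5$ of [16]. Those works also show that static bounds are approached by concentrating matter in a thin layer. The new element here is an inequality that includes the extra restriction imposed by the collapse, together with collapsing models that show it is sharp.

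The article is organized as follows. Section II gives the field equations and Section III their time-dependent solution. Section IV turns the energy conditions into restrictions on the initial star. Section V derives the upper limits, and Section VI constructs the models that approach them. Section VII contains our final remarks, and the junction conditions are recalled in the Appendix.

## II. Einstein's field equations

We use geometric units and take the initial radius as the unit of length, so that $r_\Sigma=1$ and $M_0=\gamma$. The interior metric is

$$
ds_-^2=-A^2(r)\,dt^2+f(t)\left[\frac{dr^2}{h(r)}+r^2d\Omega^2\right],\qquad 0\le r\le1 .\tag{1}
$$

The functions $A$ and $h$ are positive and of class $C^2$, with $h(0)=1$ and $h'(0)=A'(0)=0$. We normalize $A(1)=1$. The models of [11–13] are the special case $A\propto h^{-1/2}$, which is the nonlocal equation of state.

The flow is shear-free, so shear viscosity plays no role. The energy-momentum tensor is

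$$
T_{\alpha\beta}=(\rho+P_2)u_\alpha u_\beta+P_2\,g_{\alpha\beta}+(P_1-P_2)X_\alpha X_\beta+\bar q\,(X_\alpha u_\beta+u_\alpha X_\beta).\tag{2}
$$

Here $u^\alpha$ is the 4-velocity, $X^\alpha$ the unit radial vector and $\bar q$ the heat flux. The effective pressures are $P_1=P_r-\zeta\Theta$ and $P_2=P_\perp-\zeta\Theta$, where $\zeta$ is the bulk viscosity and $\Theta$ the expansion.

It is convenient to define

$$
n=\sqrt h,\qquad b=\frac{rnA'}{A},\qquad D=rn\frac{d}{dr}.\tag{3}
$$

Let $\mu$, $p$ and $p_\perp$ be $8\pi$ times the density, radial pressure and tangential pressure of the static configuration $f=1$. The static field equations read

$$
r^2\mu=1-n^2-2Dn,\qquad r^2p=2nb-(1-n^2),\qquad r^2p_\perp=D(b+n)+b^2 .\tag{4}
$$

The static star has mass $\gamma\in(0,1/2)$ and $p(1)=0$. Writing $H=1-2\gamma$, we have

$$
n(1)=\sqrt H,\qquad b(1)=\kappa\equiv\frac{\gamma}{\sqrt H},\qquad (3n+b)_\Sigma=\frac{3-5\gamma}{\sqrt H}=\frac{1+5H}{2\sqrt H}.\tag{5}
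$$

With $y=\sqrt f$, the time-dependent field equations are

$$
\begin{aligned}
8\pi f\rho&=\mu+\frac{3\dot y^2}{A^2}, &\qquad 8\pi fP_1&=p-\frac{2y\ddot y+\dot y^2}{A^2},\\
8\pi f\bar q&=-\frac{2b\dot y}{rA}, & 8\pi fP_2&=p_\perp-\frac{2y\ddot y+\dot y^2}{A^2}.
\end{aligned}\tag{6}
$$

## III. Dynamic solution of the field equations

The results of this section are known [6, 7, 11]. The junction condition $(P_1=\bar q)_\Sigma$ gives $2y\ddot y+\dot y^2=2\kappa\dot y$, so $\sqrt y\,(\dot y-2\kappa)$ is constant. The collapsing solution with $y\to1$ and $\dot y\to0$ as $t\to-\infty$ is

$$
w\equiv-\dot y=2\kappa\,(f^{-1/4}-1),\qquad \kappa t=\tfrac12f^{1/2}+f^{1/4}+\ln(1-f^{1/4}).\tag{7}
$$

The speed $w$ increases from $0$ to $\infty$, and we use it as the time variable. Define $\mathbf T=(E,\Pi_1,\Pi_2,Q)=8\pi f\,(\rho,P_1,P_2,\bar q)$. Then (6) becomes

$$
E=\mu+\frac{3w^2}{A^2},\qquad \Pi_1=p+\frac{2\kappa w}{A^2},\qquad \Pi_2=p_\perp+\frac{2\kappa w}{A^2},\qquad Q=\frac{2bw}{rA}.\tag{8}
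$$

The mass of the star is $m=y(2\gamma+w^2)/2$. The surface reaches the horizon when

$$
w=\sqrt H,\qquad f=f_H=16\gamma^4,\qquad m=2\gamma M_0 .\tag{9}
$$

The outgoing Vaidya chart covers $f>f_H$. The interior solution continues analytically to $f=0$, where the density diverges.

We call a model *admissible up to the horizon* if the weak, dominant and strong energy conditions hold for all $r\in[0,1]$ and all $w\in I=[0,\sqrt H]$. This is the requirement of [11–13]. We call it *admissible up to the singularity* if they hold for all $r\in[0,1]$ and all $w\in I=[0,\infty)$.

## IV. Energy conditions for the dynamic case

### A. Sufficient conditions

Each energy condition is a family of linear inequalities on $T_{\alpha\beta}$. The vectors $\mathbf T\in\mathbb R^4$ that satisfy all three therefore form a closed convex cone $\mathcal K$.

Let $\Delta=\sqrt{(E+\Pi_1)^2-4Q^2}$. When $E+\Pi_1>2|Q|$, the tensor can be diagonalized. Its rest-frame density is $(E-\Pi_1+\Delta)/2$, and its principal pressures are $(\Pi_1-E+\Delta)/2$, $\Pi_2$, $\Pi_2$ [17]. Hence $\mathbf T$ lies in the interior of $\mathcal K$ whenever

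$$
E+\Pi_1>2|Q|,\qquad E>\Pi_1,\qquad 2|\Pi_2|<E-\Pi_1+\Delta,\qquad 2\Pi_2+\Delta>0 .\tag{10}
$$

### B. Necessary conditions

The dominant energy condition implies $E\ge\Pi_1$ and $E\ge\Pi_2$ in any orthonormal frame [18]. In (8) the pressures grow linearly with $w$, while the density grows only quadratically. The initial star must therefore satisfy these inequalities with a margin, measured by

$$
a=\max_{w\in I}\,(2\kappa w-3w^2)=
\begin{cases}
8\gamma-3=1-4H, & I=[0,\sqrt H]\ \text{ and }\ \gamma\ge3/7,\\[2pt]
\gamma^2/(3H), & \text{otherwise.}
\end{cases}\tag{11}
$$

Next, (4) gives $D(rAb)=\tfrac12r^3A\,(\mu+p+2p_\perp)$. The strong energy condition at $w=0$ thus implies $b\ge0$, which means that heat flows outward. Every admissible model consequently has

$$
\mu-p\ge\frac a{A^2},\qquad \mu-p_\perp\ge\frac a{A^2},\qquad b\ge0 .\tag{12}
$$

These conditions already correct the range reported in [11]. There $h=1-\gamma r^2(3-r^2)$, so $\mu(1)=4\gamma$ and $p_\perp(1)=\gamma(8\gamma-3)/H$. For $\gamma\ge3/7$ we find $(\mu-p_\perp-a)_\Sigma=(3-7\gamma)/H$. That model therefore violates the dominant energy condition before the horizon forms whenever $\gamma>3/7$.

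## V. Upper limits for the mass-radius ratio

### A. An inequality for static spheres

Write $x_+=\max(x,0)$ and define

$$
\epsilon=\frac{ar^2}{A^2},\qquad \nu=\sqrt{1-\frac\epsilon4},\qquad G(\nu)=3\nu+\frac{(4\nu^2-3)_+^2}{8\nu}.\tag{13}
$$

Thus $G=3\nu$ for $\nu^2\le3/4$, and $G=2\nu^3+9/(8\nu)$ for $\nu^2\ge3/4$. The function $G$ is $C^1$, and $G'\ge3$.

**Lemma 1.** *If (12) holds, then $\nu$ is real, $n\le\nu$, and*

$$
3n+b\le G(\nu)\tag{14}
$$

*throughout the star. The inequality is strict wherever $n<3/4$ and $b>0$.*

*Proof.* Introduce

$$
\alpha=r^2(\mu-p_\perp)-\epsilon\ge0,\qquad 2\beta=r^2(\mu-p)-\epsilon\ge0,\qquad s=1-\frac\epsilon4-n^2 .
$$

Equations (3) and (4) give

$$
D\epsilon=2(n-b)\epsilon,\qquad Dn=1-n^2-nb-\frac\epsilon2-\beta,\qquad D(3n+b)=1-n^2-b^2-\epsilon-\alpha,\tag{15}
$$

and hence

$$
Ds=2b-2(n+b)s+2n\beta,\qquad Db=-2s+3nb-b^2-\alpha+3\beta .\tag{16}
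$$

Since $D(r^2A^2)=2(n+b)r^2A^2$, the product $r^2A^2s$ is non-decreasing. It vanishes at the center, so $s\ge0$. Therefore $0<n\le\nu\le1$, $s=\nu^2-n^2$, and $D\nu=-(n-b)(1-\nu^2)/\nu$.

Consider the $C^1$ function

$$
F(n,\nu)=G(\nu)-3n-\frac{(4\nu n-3)_+^2}{8\nu},
$$

which is non-negative for $n\le\nu$. Set $Z=b-F$. We claim that $DZ<0$ wherever $Z>0$.

*Case 1: $4\nu n\ge3$.* Here $F=2\nu s$. From (16) we get $DZ=\Phi_1-\alpha-(4\nu n-3)\beta\le\Phi_1$, where

$$
\Phi_1=-2s+(3n-4\nu)b-b^2+4\nu s(n+b)+2s(n-b)\frac{1-\nu^2}{\nu}.
$$

At fixed $n$ and $\nu$, and for $b\ge F$,

$$
\frac{\partial\Phi_1}{\partial b}=-2(b-F)+3n-4\nu-2s\frac{1-\nu^2}{\nu}<0 .
$$

At $b=F$,

$$
\Phi_1=F\left[F(2-\nu^{-2})-(\nu-n)(4+\nu^{-2})\right]\le0,\tag{17}
$$

because $0\le F\le4(\nu-n)$ and $2-\nu^{-2}\le1$. This proves the claim in Case 1.

*Case 2: $4\nu n\le3$.* Here $Z=3n+b-G(\nu)$. From (15) we get $DZ=\Phi_2-\alpha\le\Phi_2$, where

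$$
\Phi_2=1-n^2-b^2-4(1-\nu^2)+\lambda(n-b),\qquad \lambda=G'(\nu)\frac{1-\nu^2}{\nu}\ge3(1-\nu^2).
$$

This is strictly decreasing in $b\ge0$. Fix $\nu$, and let $\varphi(n)$ be the value of $\Phi_2$ at $b=F=G-3n$, for $n\le\bar n=\min\{\nu,3/(4\nu)\}$. Then

$$
\varphi'(n)=-2n+6F+4\lambda .
$$

If $\nu^2\le3/4$, then $4\lambda\ge3$, so $\varphi'\ge1$. Direct substitution gives $\varphi(\bar n)=\varphi(\nu)=0$.

If $\nu^2\ge3/4$, then

$$
F\ge G-3\bar n=\frac{(4\nu^2-3)(4\nu^2+3)}{8\nu}\ge\frac34(4\nu^2-3).
$$

Hence $6F+4\lambda\ge6\nu^2-\tfrac32\ge3$, and again $\varphi'\ge1$. Since $F$ is $C^1$, the expressions $\Phi_1$ and $\Phi_2$ agree on $4\nu n=3$. So $\varphi(\bar n)\le0$ by (17).

In both situations $\varphi(n)\le0$, with strict inequality for $n<\bar n$. This proves the claim in Case 2.

At the center $Z=0$. By the claim, $Z$ can never become positive, and (14) follows.

Finally, suppose that equality holds in (14) at a point with $n<3/4$ and $b>0$. There $Z=0$ and $n<3/(4\nu)$. Also $n<\nu$, since otherwise $b=F=0$. Thus $DZ\le\varphi(n)<0$, which makes $Z$ positive at slightly smaller radii. This is a contradiction. ∎

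### B. Limits valid for every initial configuration

At the surface we have $\epsilon=a$ and $b=\kappa>0$. For $\gamma\ge3/7$ we also have $n<3/4$ there, so (5) and Lemma 1 give

$$
\frac{3-5\gamma}{\sqrt H}<G\!\left(\sqrt{1-a/4}\right).\tag{18}
$$

Suppose that a model with $\gamma\ge48/103$ is admissible up to the singularity. Then $a=\gamma^2/(3H)\ge768/721>1$, so $G=3\nu$ at the surface. Squaring (18) gives

$$
(3-5\gamma)^2<9(1-2\gamma)-\tfrac34\gamma^2,\qquad\text{that is,}\qquad \gamma\,(103\gamma-48)<0 .\tag{19}
$$

This is a contradiction. Hence **admissibility up to the singularity requires $\gamma<48/103$.**

Suppose now that a model with $\gamma\ge0.4719$, that is $H\le0.0562$, is admissible up to the horizon. Then $a=1-4H$, and (18) reads

$$
\frac{1+5H}{2\sqrt H}<3\sqrt{\tfrac34+H}+\frac{2H^2}{\sqrt{\tfrac34+H}} .
$$

On this range the left side decreases with $H$ and the right side increases. At $H=0.0562$ the left side exceeds $2.7017$, while the right side is below $2.7008$. Hence **admissibility up to the horizon requires $\gamma<0.4719$.**

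### C. Nonlocal equation of state and decreasing density

Lower limits apply to two familiar classes of initial stars. In this subsection we assume only admissibility up to the horizon. Since $G(\sqrt{13}/4)<2.72$, Lemma 1 shows that no point of the star can have

$$
\epsilon\ge\frac34\qquad\text{and}\qquad 3n+b\ge\frac{11}4 .\tag{20}
$$

In each class we move inward from the surface and find such a point if $\gamma$ is too large.

*Nonlocal equation of state.* Here $A\propto1/n$, so $Dn=-nb$. Suppose $\gamma\ge7/16$. At the surface,

$$
n\le n_*\equiv8^{-1/2},\qquad \epsilon\ge\tfrac12,\qquad b+n=\frac{1+n^2}{2n}>1.59 .
$$

Let $[r_1,1]$ be the largest interval on which $b+n\ge1.59$ and $n\le0.58$. On it $b>1$, the function $n$ increases inward, and (15) gives

$$
\frac{d\ln\epsilon}{dn}=\frac2n-\frac2b\ge\frac2n-2,\qquad D(b+n)\le1-\epsilon-(b-n)^2 .
$$

The first relation yields $\epsilon\ge\max\{\tfrac12,\ 4n^2e^{2(n_*-n)}\}$. The second entry is concave on $[n_*,0.58]$. It equals $\tfrac12$ at $n_*$ and exceeds $0.85$ at $0.58$. Therefore $\epsilon\ge1.5n-0.04$ on $[r_1,1]$, and

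$$
-D(b+n)\ge(1.59-2n)^2+1.5n-1.04=4n^2-4.86n+1.4881>0,
$$

the discriminant being negative. Thus $b+n$ increases inward, and the interval can end only at $n(r_1)=0.58$. There $\epsilon>0.85$ and $3n+b\ge2.75$, which is the forbidden situation (20). Hence **the nonlocal equation of state requires $\gamma<7/16$, whatever the density profile.**

*Non-increasing density.* Now $r^2\mu\le3(1-n^2)$, so $-Dn\le1-n^2$. Suppose $\gamma\ge4/9$. At the surface,

$$
n\le\tfrac13,\qquad \epsilon\ge\tfrac59,\qquad b+2n\ge2,\qquad b+\tfrac74n\ge\tfrac{23}{12}.
$$

Let $[r_1,1]$ be the largest interval on which $b+2n\ge2$ and $n\le2/3$. Put $g(n)=(1-n)(1+n)^5$, for which $g'/g=(4-6n)/(1-n^2)\ge0$ when $n\le2/3$. On this interval

$$
D\ln(\epsilon/g)\le2(n-b)+4-6n\le0 .
$$

So $\epsilon\ge C_0\,g(n)$, with $C_0=5/[9g(1/3)]=405/2048$. By the inequality between the arithmetic and geometric means,

$$
\frac{b^2+\epsilon}{1-n^2}\ge4\cdot\frac{2}{1+n}+C_0(1+n)^4-4\ge5(16C_0)^{1/5}-4>\frac94 .
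$$

For $j=1$ and $j=5/4$, it follows from (15) that

$$
D(3n+b-jn)\le(1+j)(1-n^2)-b^2-\epsilon<0 .
$$

Both $b+2n$ and $b+\tfrac74n$ therefore increase inward, and $n(r_1)=2/3$. There $3n+b\ge\tfrac{23}{12}+\tfrac56=\tfrac{11}4$ and $\epsilon\ge C_0\,g(2/3)>0.84$, which is again (20). Hence **a non-increasing initial density requires $\gamma<4/9$.** Isotropy was not assumed.

## VI. Solutions for anisotropic static spheres

To pass these two values we must give up the nonlocal equation of state and let the density rise somewhere. We take a core of uniform density and add a smooth, dense outer layer.

### A. The outer layer

Fix $\gamma$ and $I$. Let $n_c>0$ and $b_c$ be analytic functions of $r^2$ on $[0,1]$, with $n_c$ non-increasing, $n_c(0)=1$ and $b_c(0)=0$. They determine a function $A_c$ through (3), with $A_c(1)=1$. They also determine a vector $\mathbf T_c(r,w)$ through (4) and (8), where $\kappa=\gamma/\sqrt H$. We call the pair a *core* if $\mathbf T_c$ satisfies (10) on $[0,1]\times I$. A core need not satisfy the boundary values (5).

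**Lemma 2.** *Given a core, let $d_n=n_c(1)-\sqrt H$ and $d_b=\kappa-b_c(1)$, and suppose that*

$$
0<d_b<3d_n .\tag{21}
$$

*Then, for every sufficiently large integer $N$, the functions*

$$
n=n_c-d_nr^{2N},\qquad b=b_c+d_br^{2N},\qquad h=n^2,\qquad A=\exp\left(-\int_r^1\frac{b}{\bar r\,n}\,d\bar r\right)\tag{22}
$$

*define a regular model with mass-radius ratio $\gamma$ that is admissible on $I$.*

Condition (21) is the familiar energy condition for a thin shell [19]. Here, however, the metric is analytic and there is no surface layer on $\Sigma$.

*Proof.* The functions (22) are regular at the center, satisfy (5), and have $n\ge\sqrt H$. Put $\chi=r^{2N-2}\le1$. From (4),

$$
\mu=\mu_c+4Nn\,d_n\chi+O(\chi),\qquad p=p_c+O(\chi),\qquad p_\perp=p_{\perp c}+2Nn(d_b-d_n)\chi+O(\chi).
$$

Also $b/r=b_c/r+O(\chi)$ and $A=A_c[1+O(1/N)]$. All implied constants are independent of $r$ and $N$. Substitution in (8) gives

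$$
\mathbf T=\mathbf T_c+2Nn\chi\,\mathbf L+\mathbf R,\qquad \mathbf L=(2d_n,\ 0,\ d_b-d_n,\ 0).
$$

Using $w\le N^{1/2}+N^{-1/2}w^2$, the remainder obeys

$$
|\mathbf R|\le C\left[\chi(1+w)+\frac{1+w^2}N\right]\le\frac{C'}{\sqrt N}\left[(1+w^2)+N\chi\right],\tag{23}
$$

with constants independent of $r$, $w$ and $N$.

By (21), $\mathbf L$ satisfies (10). The vector $\mathbf T_c/(1+w^2)$ also satisfies (10), and so does its uniform limit $(3/A_c^2,0,0,0)$ as $w\to\infty$. By compactness there is $\varrho>0$ such that $\mathcal K$ contains the balls of radius $\varrho$ around all these vectors.

Split $\mathbf R=\mathbf R_1+\mathbf R_2$ in proportion to the two terms on the right of (23). For large $N$ we have $|\mathbf R_1|\le\varrho(1+w^2)$ and $|\mathbf R_2|\le2Nn\chi\varrho$. Then $\mathbf T_c+\mathbf R_1$ and $2Nn\chi\mathbf L+\mathbf R_2$ both lie in $\mathcal K$. Since $\mathcal K$ is a convex cone, so does their sum $\mathbf T$. ∎

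### B. Models that approach the limit

Suppose that

$$
(3-5\gamma)^2<9H\,(1-a/4).\tag{24}
$$

Choose $k>a/4$ so close to $a/4$ that $(3-5\gamma)/\sqrt H<3\sqrt{1-k}$. By (5) the left side is at least $\sqrt5$, so $k<4/9$. For a small $\eta>0$, take

$$
n_c^2=1-kr^2,\qquad b_c=\eta r^2n_c,\qquad A_c=e^{\eta(r^2-1)/2}.\tag{25}
$$

For $\eta=0$ this is a portion of the Einstein static universe, and

$$
\mathbf T_c=(3k+3w^2,\ 2\kappa w-k,\ 2\kappa w-k,\ 0).
$$

Then $E+\Pi_1>0$ and $E-\Pi_1\ge4k-a>0$, so the first three inequalities in (10) hold. After division by $1+w^2$ they also hold in the limit $w\to\infty$. By compactness they persist for small $\eta$.

For the fourth inequality we use $\Delta\ge E+\Pi_1-2Q$, $A_c\le1$ and (4):

$$
\begin{aligned}
2\Pi_2+\Delta&\ge\mu_c+p_c+2p_{\perp c}+\frac{3w^2+(6\kappa-4\eta)w}{A_c^2},\\
\mu_c+p_c+2p_{\perp c}&=2\eta(3-4kr^2)+2\eta^2r^2n_c^2>0 .
\end{aligned}
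$$

Thus (25) is a core for small $\eta>0$. Condition (21) holds at $\eta=0$ by the choice of $k$, and hence also for small $\eta$. Lemma 2 now gives an admissible model. Its heat flux is positive for $r>0$ and $w>0$.

It remains to solve (24). For $a=\gamma^2/(3H)$ it is the inequality (19), which holds for all $0<\gamma<48/103$. For $a=8\gamma-3$ it becomes $44\gamma^2-78\gamma+27>0$. Together with Section V B, this proves our main result.

**Theorem.** *Consider the collapse (1), (7), with an arbitrary regular initial configuration.*

*(i) A model admissible up to the singularity exists if and only if*

$$
0<\gamma<\frac{48}{103}=0.46601\ldots
$$

*(ii) A model admissible up to the horizon exists for every*

$$
0<\gamma<\frac{39-3\sqrt{37}}{44}=0.47162\ldots,
$$

*and none exists for $\gamma\ge0.4719$.*

### C. Models with non-negative pressures

The core (25) is under tension. The energy conditions allow this, but the lower ends of the ranges in [11, 13] come from requiring $P_\perp\ge0$. We now show that this requirement costs very little.

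Let $\psi(n)=(1-n^2)/(2n)$, so that $p\ge0$ means $b\ge\psi(n)$. Take Florides' solution [20],

$$
n_c^2=1-kr^2,\qquad b_c=\psi(n_c),\qquad A_c^2=\frac{n_1}{n_c},\qquad n_1=\sqrt{1-k},\tag{26}
$$

with $0<k\le1/2$ and $k<2\gamma$. It has $\mu_c=3k$, $p_c=0$ and $p_{\perp c}=3k(1-n_c^2)/(4n_c^2)$.

We first find when (26) is a core. Put $U=E-\Pi_2$ and $V=\Pi_1+\Pi_2$. Then $\Pi_2\ge\Pi_1\ge0$ and $\Delta^2=(U+V)^2-4Q^2$. All of (10) follows if $U>0$ and, whenever $Q\ne0$, also $UV>Q^2$.

Since $V\ge4\kappa w/A_c^2$ and $Q=krw/(n_cA_c)$, we have

$$
Q^2\le2\delta wV,\qquad \delta=\frac{k^2}{8\kappa(1-k)} .
$$

So it suffices that $U>2\delta w$. For $1/2\le n_c^2\le1$ we have $5n_c^2-1-4n_c^3=(1-n_c)(4n_c^2-n_c-1)\ge0$, and therefore

$$
A_c^2(\mu_c-p_{\perp c})=3kn_1\,\frac{5n_c^2-1}{4n_c^3}\ge3kn_1 .
$$

As $A_c\le1$, the pair (26) is a core provided that

$$
3k\sqrt{1-k}>\max_{w\in I}\left[2(\kappa+\delta)w-3w^2\right].\tag{27}
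$$

Next, $d_n>0$ and $d_b/d_n=\tfrac12[1+1/(n_1\sqrt H)]$. Condition (21) is thus equivalent to

$$
25(1-k)H>1 .\tag{28}
$$

The resulting star (22) has non-negative pressures. Indeed, $\psi$ is convex and $n_c\ge n_1$, so

$$
\psi(n)-\psi(n_c)\le\psi(n_1-d_nr^{2N})-\psi(n_1)\le d_br^{2N}.
$$

This gives $p\ge0$. Moreover $d_b\ge d_n$, so $b+n=\tfrac12(n_c+1/n_c)+(d_b-d_n)r^{2N}$ increases with $r$. By (4), $p_\perp\ge0$.

By (8), $P_1$ and $P_2$ stay non-negative during the collapse. Since $\Theta=-3w/(Ay)$ and $Ay\le1$, the same is true of $P_r$ and $P_\perp$ if $12\pi\zeta\le\kappa$.

We check (27) and (28) in two ranges.

*Up to the singularity, for $0<\gamma\le6/13$.* Take $k=\gamma$. Then $25(1-k)H\ge175/169>1$. Also $\delta\le\kappa H/4$, so (27) follows from

$$
9\sqrt{1-\gamma}>\frac{\gamma}{H}\left(1+\frac H4\right)^2 .
$$

The left side decreases with $\gamma$ and the right side increases. At $\gamma=6/13$ the left side exceeds $6.6$, while the right side is below $6.3$.

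*Up to the horizon, for $6/13\le\gamma\le0.47$.* Take $k=0.32$. Then $25(1-k)H\ge1.02$. The left side of (27) exceeds $0.79$. The right side is at most

$$
a+2\delta\sqrt H=8\gamma-3+\frac{k^2H}{4\gamma(1-k)}<0.77 .
$$

Hence **there are models with non-negative pressures that are admissible up to the singularity for every $0<\gamma\le6/13\approx0.4615$, and up to the horizon for every $0<\gamma\le0.47$.**

## VII. Conclusion

We have studied the separable collapse of a radiating anisotropic star without choosing its initial density profile. Because the pressures first grow faster than the density, the initial star must satisfy the dominant energy condition with a definite margin. This margin fixes the limit on the mass-radius ratio. The table compares our ranges with the earlier ones.

| Initial configuration | Energy conditions required up to | Range of $\gamma$ |
|---|---|---|
| Wyman profile [13] | horizon | $0.170\le\gamma\le0.390$ |
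| Tolman IV profile [12] | horizon | $0<\gamma\lesssim0.39$ |
| Gokhroo–Mehra profile [11] | horizon | $3/8\le\gamma\le7/16$ reported; fails above $3/7$ |
| Any, with the nonlocal equation of state | horizon | $\gamma<7/16$ is necessary |
| Any, with non-increasing density | horizon | $\gamma<4/9$ is necessary |
| Non-negative pressures | singularity | every $0<\gamma\le6/13$ occurs |
| Non-negative pressures | horizon | every $0<\gamma\le0.47$ occurs |
| Arbitrary | singularity | exactly $0<\gamma<48/103$ |
| Arbitrary | horizon | limit between $0.4716$ and $0.4719$ |

In physical units, the limits in the last two rows are about $6.28\times10^{26}$ kg/m and $6.35\times10^{26}$ kg/m, against $5.26\times10^{26}$ kg/m in [13]. For an initial radius of 10 km they correspond to about $3.16M_\odot$ and $3.19M_\odot$. Both exceed Buchdahl's value.

Both limits are also below the sharp static bound $2\gamma\le0.963$, which Karageorgis and Stalker [16] obtained for non-negative pressures not exceeding the density. There are therefore static stars obeying the energy conditions that cannot collapse in the form (1) without violating them.

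By (9), the star radiates a fraction $1-2\gamma$ of its mass before the horizon forms. A model admissible up to the singularity thus radiates more than $7/103\approx6.8\%$ of its initial mass, and this value is sharp.

We have not located the horizon limit within its interval of width $3\times10^{-4}$, and we do not claim that the bounds of Section V C are sharp. As in [11–13], the matter variables are read from the metric, and we have not addressed stability or a microscopic description. In particular, every admissible model with $\gamma\ge4/9$ has a density that increases outward somewhere, so these models describe extreme anisotropic objects rather than ordinary neutron stars.

## Appendix: Junction conditions

The exterior metric is

$$
ds_+^2=-\left(1-\frac{2m(v)}{\mathsf r}\right)dv^2-2\,dv\,d\mathsf r+\mathsf r^2d\Omega^2 .
$$

Write the interior metric as $-A^2dt^2+B^2dr^2+C^2d\Omega^2$. Continuity of the first and second fundamental forms across $\Sigma$ gives $\mathsf r_\Sigma=C_\Sigma$ and [4, 13]

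$$
m=\left[\frac C2\left(1+\frac{\dot C^2}{A^2}-\frac{C'^2}{B^2}\right)\right]_\Sigma,\qquad (P_1)_\Sigma=\bar q_\Sigma,\qquad \frac1{1+z_\Sigma}=\left(\frac{C'}B+\frac{\dot C}A\right)_\Sigma ,
$$

where $z_\Sigma$ is the surface redshift. For (1) we have $B=y/n$ and $C=ry$. The first relation becomes $m=y(2\gamma+w^2)/2$. The second, with (6) and $p(1)=0$, is the equation for $y$ solved in Section III. The third becomes $1/(1+z_\Sigma)=\sqrt H-w$, whose vanishing gives (9).
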